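\documentclass[a4paper,10pt]{article}
\usepackage{geometry,mathtools,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\avg}{avg}

\begin{document}

\title{\Large On the Nestoridi--Sarnak Variance Conjecture for Ramanujan Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be an $n$-vertex $(q+1)$-regular Ramanujan graph. Let $V(t)$ be the variance of the number of non-backtracking walks of length $t$ between two random vertices, divided by its mean. Nestoridi and Sarnak conjectured that $V(t)\to1$ whenever $t<2\log_q n$. For general Ramanujan graphs this was known only for $t$ up to a small multiple of $\log\log n$. We prove the conjecture for all $t$ with $\log_q n-t\to\infty$. In the remaining range we prove it up to a bounded number of exceptional times, by showing that
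$$
\sum_{1\le t\le 2\log_q n}\bigl(V(t)-1\bigr)^2\le 2+o(1).
$$
We do not rule out these exceptional times. Doing so would show that Ramanujan graphs exceed the Moore bound by an unbounded factor. The proof develops the paired test vectors that Ma, Tang, Wang and Zheng used for Spielman's eigenratio conjecture.
\end{abstract}

\section{Introduction}

Throughout, $G$ is a finite simple $d$-regular graph on $n$ vertices, with $d\ge3$ fixed. We put $q=d-1$ and $L=\log_q n$. The adjacency matrix $A$ has eigenvalues $d=\mu_1\ge\cdots\ge\mu_n$. As in \cite{NS}, we call $G$ \emph{Ramanujan} if $|\mu_j|\le2\sqrt q$ for all $j\ge2$. A walk is \emph{non-backtracking} if no step reverses the previous one. We write $A_t(v,u)$ for the number of such walks of length $t$ from $v$ to $u$. For $t\ge1$, each row of $A_t$ has sum $N_t=(q+1)q^{t-1}$.

By the Alon--Boppana bound \cite{Nilli}, Ramanujan graphs are asymptotically optimal spectral expanders. They were first constructed by Lubotzky, Phillips and Sarnak \cite{LPS} and by Margulis \cite{Mar}, and they are now known to be abundant in every degree \cite{HMY}. It is natural to ask how much random-like behavior the eigenvalue bound forces by itself. Ab\'ert, Glasner and Vir\'ag \cite{AGV} proved that most balls of radius $c\log\log n$ in a Ramanujan graph are trees. Lubetzky and Peres \cite{LP} proved that the non-backtracking walk on every Ramanujan graph mixes at time $L+O(\log\log n)$.

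The quantity behind such mixing estimates is the normalized variance
\[
V_v(t)=\frac1{N_t}\sum_{u}\Bigl(A_t(v,u)-\frac{N_t}{n}\Bigr)^2,
\qquad V(t)=\frac1n\sum_vV_v(t).
\]
Indeed, the walk from $v$ is within total variation distance $\frac12\sqrt{nV_v(t)/N_t}$ of uniform at time $t$. If the $N_t$ endpoints were independent uniform vertices, then $V_v(t)$ would have mean $1-1/n$.

\subsection{The conjecture and our results}

Nestoridi and Sarnak predicted that every Ramanujan graph follows this random model.

\begin{conjecture}[{Nestoridi--Sarnak \cite[Conjecture 1.8]{NS}}]\label{conj}
For every sequence of $d$-regular Ramanujan graphs with $n\to\infty$, and $t<2L$, we have $V(t)\to1$.
\end{conjecture}

For graphs of girth $g\ge\delta L$, they proved this for $t<g/5$, and they showed that $V(t)=O_\delta(1)$ for $L\le t\le2L$. Sarnak and Zubrilina \cite{SZ} established the conjecture for supersingular isogeny graphs by automorphic methods. Without girth or arithmetic assumptions, the known upper bound is $V_v(t)\le(t+1)^2$ \cite{LP,NS}. Together with \cite{AGV}, it gives the conjecture for $t\le c\log\log n$.

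Below, $C$ and $c$ denote positive constants depending only on $d$, which may change from line to line. Terms $o(1)$ tend to $0$ as $n\to\infty$, uniformly in $G$, with all other parameters fixed. Our first result proves the conjecture in the first half of its range.

\begin{theorem}\label{thm:half}
If $G$ is Ramanujan and $1\le t\le L$, then
\[
|V(t)-1|\le\frac{C}{\sqrt{1+L-t}}.
\]
Moreover, for fixed $\varepsilon>0$ and $1\le t\le(1-\varepsilon)L$, we have $V(t)=1+O_{d,\varepsilon}(1/\log n)$.
\end{theorem}

Our main theorem covers the whole range, with constants that do not depend on the degree.

\begin{theorem}\label{thm:main}
If $G$ is Ramanujan and $\varepsilon\in(0,1)$ is fixed, then
\[
\sum_{1\le t\le2L}\bigl(V(t)-1\bigr)^2\le2+o(1)
\qquad\text{and}\qquad
\sum_{1\le t\le(2-\varepsilon)L}\bigl(V(t)-1\bigr)^2\le1+o(1).
\]
\end{theorem}

Thus, for each $\eta>0$, at most $(2+o(1))\eta^{-2}$ of the times $t<2L$ satisfy $|V(t)-1|\ge\eta$. This falls short of Conjecture~\ref{conj}, which allows no such time. The following observation explains the obstacle.

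\begin{remark}\label{rem:moore}
\normalfont
If the girth exceeds $2t$, then $A_t$ is a $0/1$ matrix, and so $V(t)=1-N_t/n$. Hence a sequence of Ramanujan graphs of girth $2L-O(1)$ would violate the conjecture at a time $t=L-O(1)$. Removing the exceptional times would therefore prove that Ramanujan graphs exceed the Moore bound by an unbounded factor. We know of no result of that strength. Graphs of odd girth whose order is asymptotic to the Moore bound would contribute $\frac{q-1}{q+1}+o(1)$ to the second sum in Theorem~\ref{thm:main}. For large $q$, this is close to our upper bound.
\end{remark}

We also obtain a version for individual starting vertices, and an upper bound that holds at every time.

\begin{theorem}\label{thm:vertex}
Let $G$ be Ramanujan. Then $V(t)\le2+C/L$ for all $1\le t\le2L$. For every $\varepsilon\in(0,1)$, all but at most $\varepsilon n$ vertices $v$ satisfy
\[
\sum_{1\le t\le2L}\bigl(V_v(t)-1\bigr)^2\le\frac{C}{\varepsilon^2}
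\qquad\text{and}\qquad
\max_{1\le t\le2L}V_v(t)\le2+\frac{C}{\varepsilon L}.
\]
\end{theorem}

\subsection{Paired test vectors}

Our starting point is the work of Ma, Tang, Wang and Zheng \cite{MTWZ} on Spielman's conjecture. They pair a nonnegative test vector, built from distance layers, with the counterpart whose signs alternate between layers. The pair carries information from the top of the spectrum to the bottom, with no assumption on short cycles. Alternating pairs appear earlier in the work of Srivastava and Trevisan \cite{ST} under a girth assumption, and in \cite{DHKS} for discrete Schr\"odinger operators.

We change the pair in two ways. The layers are replaced by counts of non-backtracking walks, and the signs are replaced by arbitrary phases $e^{-ir\omega}$. One bound on the nonnegative vector then controls the spectral measure on every arc of length about $1/\log n$. This suffices for the large sieve \cite{Mon}, which bounds the higher Fourier coefficients in mean square. Up to small errors, these coefficients are the numbers $1-V(t)$.

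\subsection{Paper organization}

Section~\ref{sec:closed} gives the bound on closed walks that controls the nonnegative vector. Section~\ref{sec:pair} passes to its counterparts. Section~\ref{sec:variance} proves Theorems~\ref{thm:half}, \ref{thm:main} and~\ref{thm:vertex}, and Section~\ref{sec:end} discusses what remains open. From now on $G$ is Ramanujan. We assume that $n$ is large in terms of $d$, since finitely many graphs can be absorbed into the constants.

\section{Closed non-backtracking walks}\label{sec:closed}

Write $\avg$ for the average over vertices, and set
\[
a_k(v)=q^{-k/2}A_k(v,v),\qquad a_k=\avg a_k(v),\qquad R=\lfloor L/6\rfloor,\qquad k_0=\lfloor R/3\rfloor.
\]

\begin{proposition}\label{prop:closed}
For $1\le k\le k_0$, we have $a_k\le C/L^2$.
\end{proposition}

This is an estimate of the same kind as \cite[Theorem 1]{AGV}; see also \cite{LyP}. The bounds there are too weak for walks of logarithmic length, so we give a direct proof. It uses the classical supermultiplicativity of first-passage generating functions \cite{Woess}.

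Put $s=1/R$ and $\lambda=2\sqrt q\cosh s$. Let $B(v,r)$ be the ball of radius $r$ about $v$. A ball of radius at most $3R$ has at most $3\sqrt n$ vertices. So a unit vector $f$ supported on it satisfies
\[
f^{\top}Af\le2\sqrt q+\frac dn\Bigl(\sum_uf(u)\Bigr)^2\le2\sqrt q+\frac{3d}{\sqrt n}\le\lambda-s^2.
\]
For every subset $X$ of such a ball, the matrix
\[
g_X=(\lambda I-A[X])^{-1}=\sum_{m\ge0}\lambda^{-m-1}A[X]^m
\]
therefore has nonnegative entries and norm at most $R^2$. Let $g(v)=g_{B(v,2R)}(v,v)$ and $\alpha=\lambda-d/\sqrt q$. Note that $\alpha\ge(q-1)/\sqrt q$.

\begin{lemma}\label{lem:riccati}
We have $\avg 1/g(v)\ge\alpha-2ds/\sqrt q$.
\end{lemma}

\begin{proof}
For $0\le r\le3R$, let $h_{v,r}=g_{B(v,r)}(\cdot,v)/g_{B(v,r)}(v,v)$, extended by zero. Then $h_{v,r}(v)=1$. The function $(\lambda I-A)h_{v,r}$ vanishes on $B(v,r)\setminus\{v\}$ and equals $1/g_{B(v,r)}(v,v)$ at $v$.

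Let $u\sim v$ and $r\ge1$. We claim that
\begin{equation}\label{eq:chain}
h_{v,r}\ge h_{v,r}(u)\,h_{u,r-1}.
\end{equation}
Let $f$ be the left side minus the right side, and let $X=B(u,r-1)\setminus\{u\}\subseteq B(v,r)$. Then $f\ge0$ outside $X$, and $(\lambda I-A)f\ge0$ on $X$. Hence $(\lambda I-A[X])f|_X\ge0$. Applying $g_X$ proves \eqref{eq:chain}.

The equation for $h_{v,r}$ at $u$, together with \eqref{eq:chain}, gives
\[
\lambda h_{v,r}(u)\ge1+h_{v,r}(u)\sum_{u'\sim u,\ u'\ne v}h_{u,r-1}(u').
\]
In terms of $M_r(v,u)=\sqrt q\,h_{v,r}(u)$, this reads
\[
\frac1{M_r(v,u)}+\frac1q\sum_{u'\sim u,\ u'\ne v}M_{r-1}(u,u')\le2\cosh s.
\]
Let $m_r$ be the average of $M_r$ over directed edges. Averaging and using the convexity of $1/x$, we obtain
\[
\frac1{m_r}+m_{r-1}\le2\cosh s\qquad(1\le r\le3R).
\]
In particular, $m_{3R-1}\le2\cosh s$. Since $\sinh((j+2)s)+\sinh(js)=2\cosh s\,\sinh((j+1)s)$, induction on $j$ gives
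\[
m_{3R-j}\le\frac{\sinh((j+1)s)}{\sinh(js)}\qquad(1\le j\le R).
\]
Thus $m_{2R}\le\sinh(1+s)/\sinh1\le1+2s$. Finally, $\avg1/g(v)=\lambda-d\,m_{2R}/\sqrt q$, and the lemma follows.
\end{proof}

We next compare $g(v)$ with its value on the $d$-regular tree $\mathbb T$. Put $D(v)=\sum_{k=1}^Ra_k(v)$.

\begin{lemma}\label{lem:truncated}
We have $\max_vD(v)\le CR^2$ and $\avg\min\{D(v),1\}\le Cs$.
\end{lemma}

\begin{proof}
Consider the Green function at $\lambda$ of a ball of radius $2R$ in $\mathbb T$. Let $b_k$ be its value between the center and a vertex at distance $k$. The equations $\lambda b_k=b_{k-1}+qb_{k+1}$ for $k\ge1$, $b_{2R+1}=0$ and $\lambda b_0-db_1=1$ give
\[
b_k=b_0\,q^{-k/2}\,\frac{\sinh((2R+1-k)s)}{\sinh((2R+1)s)},
\qquad
\frac1{b_0}=\lambda-\frac d{\sqrt q}\cdot\frac{\sinh2}{\sinh(2+s)}\le\alpha+\frac{2ds}{\sqrt q}.
\]
For $k\le R$, the ratio in the first formula is at least $\sinh1/\sinh2>1/4$.

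Regard $\mathbb T$ as the universal cover of $G$, and center the ball at a lift of $v$. There are $A_k(v,v)$ lifts of $v$ at distance $k$ from the center. Walks in the ball from the center to these lifts project to distinct closed walks in $B(v,2R)$. Hence
\[
g(v)\ge b_0\bigl(1+D(v)/4\bigr).
\]
Since $g(v)\le R^2$, the first assertion follows. By Lemma~\ref{lem:riccati},
\[
\avg\frac4{4+D(v)}\ge b_0\avg\frac1{g(v)}\ge\frac{\alpha-2ds/\sqrt q}{\alpha+2ds/\sqrt q}\ge1-Cs.
\]
The second assertion now follows from $\min\{D,1\}\le5D/(4+D)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:closed}]
Let $c_k(u)$ count the closed walks of length $k$ from $u$ that are non-backtracking also when read cyclically. Put $\beta(u)=\sum_{k=1}^{k_0}q^{-k/2}c_k(u)$, so that $\beta\le D$. Every closed non-backtracking walk of length $k$ consists of such a walk of length $k-2j$ and a tail of length $j$, for some $j\ge0$. There are at most $q^j$ possible tails. Hence $a_k\le\avg\beta$ for $k\le k_0$, and it suffices to bound $\avg\beta$.

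We first show that
\begin{equation}\label{eq:tails}
\sum_{j=0}^{k_0}q^{-j}A_j\beta\le3D.
\end{equation}
Each nontrivial deck transformation $\gamma$ of $\mathbb T\to G$ translates an axis $X_\gamma$ by some length $\ell(\gamma)\ge1$. For a lift $\tilde v$ of $v$, we have
\[
\dist(\tilde v,\gamma\tilde v)=\ell(\gamma)+2\dist(\tilde v,X_\gamma).
\]
The number $A_k(v,v)$ counts those $\gamma$ with $\dist(\tilde v,\gamma\tilde v)=k$. The number $c_k(u)$ counts those with $\ell(\gamma)=k$ and $\tilde u\in X_\gamma$. So the left side of \eqref{eq:tails} at $v$ equals
\[
\sum_{\gamma:\ \ell(\gamma)\le k_0}q^{-\ell(\gamma)/2}
\sum_{\substack{\tilde u\in X_\gamma\\ \dist(\tilde v,\tilde u)\le k_0}}q^{-\dist(\tilde v,\tilde u)}.
\]
The inner sum is at most $3q^{-\dist(\tilde v,X_\gamma)}$, and it is empty unless $\dist(\tilde v,X_\gamma)\le k_0$. Since $3k_0\le R$, this proves \eqref{eq:tails}.

Let $Q=(I+A/d)/2$. Then $Q^m=\sum_{j\le m}p_m(j)A_j$, where $p_m(j)$ is the $m$-step transition probability of the lazy walk on $\mathbb T$ between two given vertices at distance $j$. The Green function of that walk is $\sum_mp_m(j)=\frac{2q}{q-1}q^{-j}\le4q^{-j}$. By \eqref{eq:tails},
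\[
\Phi:=\sum_{k_0/2\le m\le k_0}Q^m\beta\le12D.
\]
The nontrivial eigenvalues of $Q$ lie in $[0,\xi]$, where $\xi=\frac12+\sqrt q/d<1$. Since $\beta\le CR^2$, Cauchy--Schwarz gives
\[
\avg|\Phi-\avg\Phi|\le CR^3\xi^{k_0/2}\le s.
\]
Therefore, by Lemma~\ref{lem:truncated},
\[
\min\{\avg\Phi,1\}\le\avg\min\{\Phi,1\}+s\le Cs.
\]
As $n$ is large, this means that $\avg\Phi\le Cs$. But $\avg\Phi\ge\frac{k_0}2\avg\beta$, so $\avg\beta\le C/L^2$.
\end{proof}

\section{From one test vector to the whole spectrum}\label{sec:pair}

\subsection{Preparation}

Write $\mu_j=2\sqrt q\cos\theta_j$ with $\theta_j\in[0,\pi]$ for $j\ge2$. Let $f_1,\dots,f_n$ be a real orthonormal eigenbasis, and put
\[
\sigma_v=\sum_{j\ge2}f_j(v)^2\,\delta_{\theta_j}.
\]
The matrix $A_t$ is a polynomial in $A$; see \cite{DSV,NS}. For $t\ge1$, the value of the polynomial $A_t/\sqrt{N_t}$ at $2\sqrt q\cos\theta$ is
\begin{equation}\label{eq:P}
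P_t(\theta)=\sqrt{\frac q{q+1}}\cdot\frac{\sin((t+1)\theta)-q^{-1}\sin((t-1)\theta)}{\sin\theta}.
\end{equation}
In particular, $|P_t|\le2(t+1)$ and $P_t(\pi-\theta)=(-1)^tP_t(\theta)$. Write
\[
\zeta(\theta)=e^{i\theta}-q^{-1}e^{-i\theta}=|\zeta(\theta)|e^{i\varphi(\theta)},
\qquad
w(\theta)=\frac{q\,|\zeta(\theta)|^2}{2(q+1)\sin^2\theta}.
\]
For $0<\theta<\pi$, we then have
\begin{equation}\label{eq:w}
P_t=\sqrt{2w}\,\sin(t\theta+\varphi),\qquad
\frac c{\sin^2\theta}\le w\le\frac C{\sin^2\theta},\qquad
|e^{2i\varphi}-1|\le6\sin\theta.
\end{equation}
The last inequality holds because $e^{2i\varphi}=\zeta/\bar\zeta$. The Kesten--McKay measure is the probability measure $d\kappa=d\theta/(\pi w)$ on $[0,\pi]$. It satisfies $\int P_t\,d\kappa=0$ for $t\ge1$; see \cite[Section 6]{NS}.

For $r\ge1$, the normalized layer $\vec p_r=A_r\vec e_v/\sqrt{N_r}$ is a nonnegative vector. Define
\[
E_{rt}(v)=\langle\vec p_r,\vec p_t\rangle-\mathbf 1_{r=t}.
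\]
The spectral theorem and the definition of $V_v$ give two expressions for the variance:
\begin{equation}\label{eq:two}
V_v(t)=\int P_t^2\,d\sigma_v=1+E_{tt}(v)-\frac{N_t}n.
\end{equation}

Counting in $\mathbb T$ shows that $A_rA_t$ is a nonnegative combination of the matrices $A_{r+t-2j}$ with $0\le j\le\min\{r,t\}$. The coefficient of $A_{r+t-2j}$ is at most $q^j$, except that $A_0=I$ has coefficient $N_t$ when $r=t$. More precisely,
\[
A_t^2=N_tI+(q-1)\sum_{j=1}^{t-1}q^{t-j-1}A_{2j}+A_{2t}.
\]
It follows that
\begin{equation}\label{eq:E}
0\le E_{rt}(v)\le\sum_{k=1}^{r+t}a_k(v),
\qquad
E_{tt}(v)=\frac{q\,a_{2t}(v)+(q-1)\sum_{j=1}^{t-1}a_{2j}(v)}{q+1}.
\end{equation}

Set $K=\lfloor k_0/2\rfloor$, so that $cL\le K\le L$, and put
\[
\rho(v)=1+L\sum_{k=1}^{2K}a_k(v).
\]
By Proposition~\ref{prop:closed} and \eqref{eq:E},
\begin{equation}\label{eq:rho}
\avg\rho(v)\le C,\qquad 0\le E_{rt}(v)\le\rho(v)/L\quad(1\le r,t\le K).
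\end{equation}

\subsection{The local bound}

Let $J=[4/K,\ \pi-4/K]$, and let $\nu_v$ be the restriction of the measure $w\,\sigma_v$ to $J$.

\begin{lemma}\label{lem:local}
For every vertex $v$, the following hold.
\begin{itemize}
\item[(a)] $\sigma_v([0,\pi]\setminus J)\le C\rho(v)/K^3$.
\item[(b)] $\nu_v(I)\le25\rho(v)/K$ for every interval $I$ of length at most $1/K$.
\end{itemize}
\end{lemma}

\begin{proof}
For $m\le K$ and $\omega\in[0,\pi]$, consider the test vectors
\[
\vec x=\sum_{r=1}^m\vec p_r,\qquad
\vec y=\sum_{r=1}^m(-1)^r\vec p_r,\qquad
\vec z_\omega=\sum_{r=1}^me^{-ir\omega}\vec p_r.
\]
Thus $\vec x=\vec z_0$ and $\vec y=\vec z_\pi$. Since the layers are nonnegative, $|\vec z_\omega|\le\vec x$ entrywise. By \eqref{eq:rho},
\begin{equation}\label{eq:dom}
\int\Bigl|\sum_{r=1}^me^{-ir\omega}P_r\Bigr|^2d\sigma_v
\le\|\vec z_\omega\|^2\le\|\vec x\|^2\le K+\frac{K^2\rho(v)}L\le2K\rho(v).
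\end{equation}

\noindent\textbf{(a)} Take $m=\lfloor K/4\rfloor-1$. If $\theta\le4/K$ and $1\le r\le m$, then $(r+1)\theta\le1$, and \eqref{eq:P} gives
\[
P_r(\theta)\ge\sqrt{\tfrac23}\cdot\tfrac12\cdot\tfrac2\pi\,(r+1)\ge\frac r4.
\]
So for the vector $\vec x$, the integrand in \eqref{eq:dom} is at least $cK^4$ on $[0,4/K]$. For its counterpart $\vec y$, the same holds on $[\pi-4/K,\pi]$. This proves (a).

\smallskip
\noindent\textbf{(b)} We may assume that $I\cap J\ne\varnothing$. Take $m=K$ and $\omega\in I\cap J$. For $\theta\in I\cap J$, we have $|\theta-\omega|\le1/K$ and $(\theta+\omega)/2\in J$. Hence
\begin{align*}
\Bigl|\sum_{r=1}^Ke^{-ir\omega}\sin(r\theta+\varphi)\Bigr|
&\ge\frac12\Bigl|\sum_{r=1}^Ke^{ir(\theta-\omega)}\Bigr|-\frac12\Bigl|\sum_{r=1}^Ke^{-ir(\theta+\omega)}\Bigr|\\
&\ge\frac12\Bigl(K\cos\frac12-\frac1{\sin(4/K)}\Bigr)\ge\frac K5.
\end{align*}
By \eqref{eq:w}, the integrand in \eqref{eq:dom} is at least $2wK^2/25$ on $I\cap J$. This proves (b).
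\end{proof}

Write $\|\nu\|$ for the total mass of a measure $\nu$. Summing part (b) over intervals gives, for every $\tau>0$,
\begin{equation}\label{eq:mass}
\|\nu_v\|\le C\rho(v),\qquad
\int\frac{d\nu_v}{\sin^2\theta}\le CK\rho(v),\qquad
\nu_v(\{\sin\theta\le\tau\})\le C\rho(v)\Bigl(\tau+\frac1K\Bigr).
\end{equation}

\section{The variance}\label{sec:variance}

\subsection{Preparation}

For a positive measure $\nu$ on $[0,\pi]$, put
\[
F_\nu(t)=\int\cos\bigl(2t\theta+2\varphi(\theta)\bigr)\,d\nu(\theta).
\]
We need the following standard form of the large sieve, and we include its short proof.

\begin{lemma}\label{lem:sieve}
If $\nu(I)\le\Lambda/K$ for every interval $I$ of length at most $1/K$, then
\[
\sum_{1\le t\le2L}F_\nu(t)^2\le C\Lambda\|\nu\|.
\]
\end{lemma}

\begin{proof}
Let $T=\lceil4L\rceil$. The sum is at most
\[
2\sum_{|t|<T}\Bigl(1-\frac{|t|}T\Bigr)\Bigl|\int e^{2i\varphi}e^{2it\theta}\,d\nu\Bigr|^2
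\le2\iint\frac{\sin^2(T(\theta-\theta'))}{T\sin^2(\theta-\theta')}\,d\nu(\theta')\,d\nu(\theta).
\]
Fix $\theta$. For $j\ge0$, the set of $\theta'$ with $\dist(\theta-\theta',\pi\mathbb Z)\in[j/K,(j+1)/K]$ has measure at most $C\Lambda/K$. On this set, the kernel is at most $T$ if $j=0$, and at most $CK^2/(Tj^2)$ otherwise. Since $T$ and $K$ are comparable, the inner integral is at most $C\Lambda$.
\end{proof}

\begin{proposition}\label{prop:var}
For every vertex $v$, with $\rho=\rho(v)$, the following hold.
\begin{itemize}
\item[(a)] $\|\nu_v\|=1+O(\rho/L)$, and $V_v(t)-1=-F_{\nu_v}(t)+O(\rho/L)$ for $1\le t\le2L$.
\item[(b)] $\sum_{1\le t\le2L}(V_v(t)-1)^2\le C\rho^2$.
\item[(c)] $\bigl|\sum_{t=1}^T(1-t/T)(V_v(t)-1)\bigr|\le C\rho$ for $T=\lfloor L\rfloor$.
\end{itemize}
\end{proposition}

\begin{proof}
We split the integral in \eqref{eq:two}. By Lemma~\ref{lem:local}(a), the part outside $J$ is $O(t^2\rho/K^3)$. On $J$, we have $P_t^2=w\,(1-\cos(2t\theta+2\varphi))$. Thus
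\begin{equation}\label{eq:split}
V_v(t)=\|\nu_v\|-F_{\nu_v}(t)+O(\rho/L)\qquad(1\le t\le2L).
\end{equation}

We claim that every integer $T$ with $K\le T\le L$ satisfies
\begin{equation}\label{eq:fejer}
\Bigl|\sum_{t=1}^T\Bigl(1-\frac tT\Bigr)F_{\nu_v}(t)\Bigr|\le C\rho.
\end{equation}
Indeed, for $z=e^{2i\theta}$ with $\theta\in J$, we have
\[
\sum_{t=1}^T\Bigl(1-\frac tT\Bigr)z^t=\frac z{1-z}-\frac{z(1-z^T)}{T(1-z)^2}.
\]
Here $\operatorname{Re}\frac z{1-z}=-\frac12$ and $|1-z|=2\sin\theta$. Multiply by $e^{2i\varphi}$ and take real parts. By the last inequality in \eqref{eq:w}, the result has absolute value at most $\frac72+1/(2T\sin^2\theta)$. Integrating and using \eqref{eq:mass} proves \eqref{eq:fejer}.

For $t\le K$, \eqref{eq:two} and \eqref{eq:rho} give $V_v(t)=1+O(\rho/L)$. Sum \eqref{eq:split} over these $t$ with weights $1-t/K$, and apply \eqref{eq:fejer} with $T=K$. This gives $\|\nu_v\|=1+O(\rho/L)$, and (a) follows. Part (b) follows from (a), \eqref{eq:mass}, Lemma~\ref{lem:local}(b) and Lemma~\ref{lem:sieve}. Part (c) follows from (a) and \eqref{eq:fejer}.
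\end{proof}

Let $\sigma=\avg\sigma_v=\frac1n\sum_{j\ge2}\delta_{\theta_j}$ and $\nu=\avg\nu_v$. Since $\avg\rho(v)\le C$, Lemma~\ref{lem:local}, \eqref{eq:mass} and Proposition~\ref{prop:var} also hold for $\sigma$, $\nu$ and $V$, with $\rho$ replaced by a constant. For Proposition~\ref{prop:var}(b), this uses Minkowski's inequality. For the other statements it uses only linearity.

\subsection{Proof of Theorem~\ref{thm:half}}

Let $S(t)=\sum_{j=1}^ta_{2j}$, which is nonnegative and nondecreasing. By \eqref{eq:two} and \eqref{eq:E},
\begin{equation}\label{eq:S}
\frac{S(t)}3\le V(t)-1+\frac{N_t}n\le S(t),
\qquad\text{and}\qquad
\frac{N_t}n\le\frac32\,q^{t-L}.
\end{equation}
So Proposition~\ref{prop:var}(b) gives $\sum_{t\le L}S(t)^2\le C$. For $1\le t\le L$, the interval $[t,L]$ contains at least $(1+L-t)/2$ integers. By monotonicity, $S(t)\le C/\sqrt{1+L-t}$. The first assertion now follows from \eqref{eq:S}.

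Similarly, Proposition~\ref{prop:var}(c) gives $\sum_{t=1}^T(1-t/T)S(t)\le C$ for $T=\lfloor L\rfloor$. By monotonicity, $S(t)(T-t)^2\le CT$ for $t\le T$. Hence
\begin{equation}\label{eq:Ssmall}
S(t)=O_{d,\varepsilon}(1/L)\qquad\bigl(1\le t\le(1-\varepsilon)L\bigr),
\end{equation}
and \eqref{eq:S} gives the second assertion. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

We feed \eqref{eq:Ssmall} back into the sieve to obtain the constant $1$ on blocks of length almost $L$.

\begin{lemma}\label{lem:block}
Fix $\varepsilon\in(0,1)$. Uniformly over sets $\mathcal I$ of at most $(1-\varepsilon)L$ consecutive integers in $[1,2L]$,
\[
\sum_{t\in\mathcal I}\bigl(V(t)-1\bigr)^2\le1+o(1).
\]
\end{lemma}

\begin{proof}
Put $m=\lfloor(1-\varepsilon/2)L\rfloor$ and $\Delta_k=\int\cos(2k\theta)\,d(\sigma-\kappa)$. We first show that
\begin{equation}\label{eq:Delta}
\sum_{k=0}^m|\Delta_k|=o(1).
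\end{equation}
Clearly $\Delta_0=-1/n$. For $k\ge1$, consider the polynomial in $A$ given by
\[
q^{-k}\Bigl(A_{2k}-(q-1)\sum_{j=0}^{k-1}A_{2j}\Bigr).
\]
By \eqref{eq:P}, its value at $2\sqrt q\cos\theta$ is $2\cos(2k\theta)$. Its value at $d$ is $q^k+q^{-k}$. Comparing its normalized trace with its integral against $\kappa$, we obtain
\[
2\Delta_k=a_{2k}-(q-1)\sum_{j=1}^{k-1}q^{j-k}a_{2j}-\frac{q^k+q^{-k}}n.
\]
Thus $\sum_{k=1}^m|\Delta_k|\le S(m)+2q^m/n$, and \eqref{eq:Ssmall} proves \eqref{eq:Delta}.

Fix $\tau\in(0,1)$ and let $w_\tau=\min\{w,1/\tau\}$. This is a continuous function of $\cos2\theta$. So there is a polynomial $h$ in $\cos2\theta$, depending only on $d$ and $\tau$, with $w_\tau\le h\le w_\tau+\tau$.

Let $p(\theta)=\sum_{t\in\mathcal I}u_te^{2it\theta}$, where the $u_t$ are real. For large $n$, the function $|p|^2h$ is a linear combination of the functions $\cos(2k\theta)$ with $0\le k\le m$. Its coefficients are at most $2\|h\|_\infty\sum u_t^2$ in absolute value. Also $h\,d\kappa\le(1+C\tau)\,d\theta/\pi$, because $w\ge c$. By \eqref{eq:Delta},
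\begin{equation}\label{eq:bessel}
\int|p|^2w_\tau\,d\sigma\le\int|p|^2h\,d\kappa+o(1)\sum_tu_t^2\le\bigl(1+C\tau+o(1)\bigr)\sum_tu_t^2.
\end{equation}

Write $\nu=\nu'+\nu''$, where $\nu'$ is the restriction of $w_\tau\sigma$ to $J$. Choose $u_t=F_{\nu'}(t)$. By Cauchy--Schwarz,
\[
\sum_{t\in\mathcal I}u_t^2=\int\operatorname{Re}\bigl(e^{2i\varphi}p\bigr)\,d\nu'
\le\|\nu\|^{1/2}\Bigl(\int|p|^2w_\tau\,d\sigma\Bigr)^{1/2}.
\]
Since $\|\nu\|=1+o(1)$, \eqref{eq:bessel} yields
\[
\sum_{t\in\mathcal I}F_{\nu'}(t)^2\le1+C\tau+o(1).
\]
The positive measure $\nu''\le\nu$ is supported where $w>1/\tau$, and there $\sin\theta\le C\sqrt\tau$. By \eqref{eq:mass} and Lemma~\ref{lem:sieve},
\[
\sum_{t\in\mathcal I}F_{\nu''}(t)^2\le C\sqrt\tau+o(1).
\]
Finally, $V(t)-1=-F_{\nu'}(t)-F_{\nu''}(t)+O(1/L)$ by Proposition~\ref{prop:var}(a). The triangle inequality in $\ell^2(\mathcal I)$ now gives
\[
\Bigl(\sum_{t\in\mathcal I}(V(t)-1)^2\Bigr)^{1/2}\le1+C\tau^{1/4}+o(1).
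\]
As $\tau$ is arbitrary, the lemma follows.
\end{proof}

We can now finish the proof. By Theorem~\ref{thm:half}, the times $t\le L/2$ contribute $O(1/L)$ to the first sum in Theorem~\ref{thm:main}. The remaining times $t\le2L$ split into two blocks of at most $4L/5$ consecutive integers. By Lemma~\ref{lem:block}, each block contributes at most $1+o(1)$.

For the second sum, the times $t\le(1-\varepsilon/2)L$ contribute $O_{d,\varepsilon}(1/L)$. For large $n$, the others form a single block of at most $(1-\varepsilon/3)L$ integers, to which Lemma~\ref{lem:block} applies. \qed

\subsection{Proof of Theorem~\ref{thm:vertex}}

Since $|F_{\nu_v}(t)|\le\|\nu_v\|$, Proposition~\ref{prop:var}(a) gives $V_v(t)\le2+C\rho(v)/L$ for $1\le t\le2L$. Averaging over $v$ proves the first assertion. By \eqref{eq:rho} and Markov's inequality, all but at most $\varepsilon n$ vertices satisfy $\rho(v)\le C/\varepsilon$. For these vertices, the bound just proved and Proposition~\ref{prop:var}(b) give the remaining assertions. \qed

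\section{Concluding remarks}\label{sec:end}

For each tolerance $\eta>0$, our results confine any failure of Conjecture~\ref{conj} to at most $(2+o(1))\eta^{-2}$ times, all of them at least $L-O(\eta^{-2})$. The proof locates the eigenvalues only on the scale $1/\log n$, so it does not exclude an oscillation of their density at a single frequency between $2L$ and $4L$. By Remark~\ref{rem:moore}, the times near $L$ are tied to the Moore bound. That argument does not apply to later times, which suggests the following question.

\begin{problem}
Fix $\varepsilon>0$. Does $V(t)\to1$ for all Ramanujan graphs, uniformly in $(1+\varepsilon)L\le t\le(2-\varepsilon)L$?
\end{problem}

\end{document}
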